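# Empty boxes of volume (2 − o(1))d/n in the cube, and a superlinear bound on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every set of $n\ge d^{2d}$ points in $[0,1]^d$ misses an axis-parallel box of volume $(2-o(1))d/n$ as $d\to\infty$. The best previous bound had $2/e$ in place of $2$. For periodic boxes, we show that the largest empty box has volume $\omega(d/n)$ whenever $d$ and $n/d$ tend to infinity. The best previous bound there was $d/n$.

## 1. Introduction

The *dispersion* of a finite set $P\subset[0,1]^d$ is the largest volume of an open axis-parallel box in the cube that misses $P$. Let $\operatorname{disp}^*(n,d)$ be its infimum over $n$-point sets, and let $c_d=\liminf_{n\to\infty} n\operatorname{disp}^*(n,d)$.

**Previous results.** Aistleitner, Hinrichs and Rudolf [1] proved that $\operatorname{disp}^*(n,d)\ge \log_2 d/(4(n+\log_2 d))$, so $c_d\ge\frac14\log_2d$. Bukh and Chao [3] improved this to
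$$\operatorname{disp}^*(n,d)\ge \frac2e\cdot\frac dn\,\bigl(1-4dn^{-1/d}\bigr),\qquad c_d\ge\frac{2d}{e}\bigl(1+e^{-2d}\bigr),$$
and showed that $c_d=O(d^2\log d)$. Trödler, Volec and Vybíral [4, 5] obtained lower bounds for smaller $n$ from cover-free families.

Recently Wengiel [7] determined the inverse function of $\operatorname{disp}^*$ up to a factor $O(\log d)$. That paper also proves a lower bound of order $d/n$ already for quasipolynomial $n$, and the upper bound $c_d\le(2+o(1))d\log d$. The best lower bound on $c_d$ has remained that of Bukh and Chao.

On the torus, a box is a product of open arcs, and we write $\operatorname{disp}^*_{\mathbb T}(n,d)$ for the minimal dispersion. To my knowledge the best lower bound is Ullrich's $\operatorname{disp}^*_{\mathbb T}(n,d)\ge\min\{1,d/n\}$ [6]. It is attained for $d=2$ and infinitely many $n$ [2].

**New results.**

**Theorem 1.** For every $\eta>0$ there is $d_0$ such that for all $d\ge d_0$ and $n\ge d^d$,
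$$\operatorname{disp}^*(n,d)\ge(2-\eta)\,\frac dn\,\bigl(1-dn^{-1/d}\bigr).$$
In particular, $c_d\ge(2-o(1))d$.

**Theorem 2.** For every $\Lambda>0$ there is $C$ such that for all $d\ge C$ and $n\ge Cd$,
$$\operatorname{disp}^*_{\mathbb T}(n,d)\ge\Lambda\,\frac dn .$$

Theorem 1 improves the best lower bound on $c_d$ by a factor $e-o(1)$. Theorem 2 improves Ullrich's bound by an unbounded factor. Both hypotheses of Theorem 2 are needed: dispersion is at most $1$, and Larcher's upper bound $2^{7d+1}/n$ also holds on the torus [3, §4].

The thresholds in both theorems are effective but very large. Whether $c_d/d\to\infty$ for the cube remains open.

**Method.** Among Poisson points of intensity $n$, pushing one face of an empty box outwards until it meets a point adds volume $1/n$ on average. Doing this for all faces gives $2d/n$. We show that in high dimension no point set does asymptotically better against a suitable version of this procedure. A small fraction of the faces is used to thin the set at random, on many scales. On one of these scales, the thinned set has enough independence to imitate the Poisson calculation.

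The random translation and the final shaving follow [3]. Removing one point per spare coordinate on the torus is the idea of [6]. We also borrow three standard devices: size-bias coupling from the Chen–Stein method, pigeonholing over scales as in regularity lemmas, and equalizing coin flips from the semi-random ("nibble") method.

## 2. A lemma on random thinning

Let $F$ be a finite set with a finite indexed family of subsets called *slabs*. Each slab has a *level* in $\{1,\dots,R\}$ and is declared *open* or *closed* by its own fair coin. A point is *alive* if it lies in no closed slab.

For $0\le\ell\le R$, let $\mu_\ell(p)$ be the probability that $p$ is alive, given everything except the coins of levels $\le\ell$. Call two points, possibly equal, *$\ell$-twins* if some slab of level $\ell+1$ contains both. Put
$$Z_\ell=\sum_{p\in F}\mu_\ell(p),\qquad Q_\ell=\sum_{(p,q)\ \ell\text{-twins}}\mu_\ell(p)\mu_\ell(q).$$

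**Lemma 3.** For all $z,\delta>0$ there is $R$ with the following property. Let $F$, the slabs and their levels be random and independent of the coins. If the expected number of alive points is at most $z$, then $\mathbb P(Q_\ell>\delta)\le\delta$ for some $\ell\in\{0,\dots,R-1\}$.

*Proof.* Fix $\ell<R$ and condition on everything except the coins of levels $\le\ell+1$. For $p\in F$, obtain $\mu^p$ from $\mu_\ell$ by forcing open all slabs of level $\ell+1$ that contain $p$. Let $Z^p=\sum_q\mu^p(q)$. Then $\mu^p\ge\mu_\ell$, and for every function $\Phi$,
$$\mathbb E[\mu_\ell(p)\Phi(\mu_\ell)]=\mu_{\ell+1}(p)\,\mathbb E\,\Phi(\mu^p).\tag{1}$$
The overridden coins are independent of $\mu^p$. They close a slab containing any given twin of $p$ with probability at least $1/2$. Hence
$$\mathbb E[Z^p-Z_\ell\mid\mu^p]\ge\frac12\sum_{q\text{ twin of }p}\mu^p(q).$$
Put $\varphi(s)=\mathbb Ee^{-sZ_\ell}$ for $s\ge0$. Using (1) in the first and last steps,
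$$\begin{aligned}Z_{\ell+1}\varphi(s)+\varphi'(s)&=\sum_p\mu_{\ell+1}(p)\,\mathbb E\bigl[e^{-sZ_\ell}-e^{-sZ^p}\bigr]\\&\ge s\sum_p\mu_{\ell+1}(p)\,\mathbb E\bigl[e^{-sZ^p}(Z^p-Z_\ell)\bigr]\ \ge\ \frac s2\,\mathbb E\bigl[e^{-sZ_\ell}Q_\ell\bigr].\end{aligned}$$
Multiply by $e^{(s-1)Z_{\ell+1}}$, integrate over $[0,1]$, and remove the conditioning. This gives
$$\mathbb Ee^{-Z_\ell}-\mathbb Ee^{-Z_{\ell+1}}\ge\tfrac14\,\mathbb E\bigl[Q_\ell e^{-Z_\ell-Z_{\ell+1}}\bigr].$$
The left sides sum over $\ell$ to at most $1$. So for some $\ell$ the expectation on the right is at most $4/R$. Each $Z_i$ has mean at most $z$, so Markov's inequality gives
$$\mathbb P(Q_\ell>\delta)\le \frac{2z}A+\frac{4e^{2A}}{\delta R}$$
for every $A>0$. Take $A=4z/\delta$ and $R\ge8e^{2A}/\delta^2$. ∎

## 3. Set-up for Theorem 1

Fix $0<\alpha<1/10$ and put
$$h=\alpha^{-3},\qquad G=\lceil4h/\alpha\rceil,\qquad M=4G^2e^{2h}/\alpha^2,$$
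$$J=2(1+\alpha)M/G,\qquad H=h+M\log(2h/\alpha),\qquad\delta=\alpha/(8MH).$$
In Section 4 we choose further constants $R$, $H=K_0\le K_1\le\dots\le K_R$ and $K_*$, depending only on $\alpha$. We assume that $d$ is large in terms of all of these, and that $n\ge d^d$. Constants in $O(\cdot)$ are absolute.

Let $m$ be the largest multiple of $G$ with $m\le(1-\alpha)d$. The coordinates $a>m$ are *spare*. A *face* is one of the $2m$ pairs $(a,\pm)$ with $a\le m$. Define $t_{(a,+)}(x)=m(x_a-1)$ and $t_{(a,-)}(x)=-mx_a$. For a nonnegative vector $u$ indexed by the faces, let
$$B(u)=\{x\in\mathbb R^d:\ t_f(x)<u_f\text{ for all faces }f,\ \ 0<x_a<1\text{ for all }a>m\}.$$
This box has volume $|B(u)|=\prod_{a\le m}\bigl(1+(u_{(a,+)}+u_{(a,-)})/m\bigr)$. All boxes used below lie in $W=(-0.1,1.1)^d$.

Each face $f$ independently receives the following *data*.

- A *base* $b_f$, uniform in $[0,K_*]$.
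- Independently, a *level*. It is $0$ with probability $1-\alpha$, and each of $1,\dots,R$ with probability $\alpha/R$. Faces of level $0$ are *mobile*. A face of level $i$ has *width* $k_f=K_i$ and *slab* $S_f=\{x:b_f\le t_f(x)<b_f+k_f\}$.
- An *offset* $w_f$, independent of $b_f$. If $f$ is mobile, $w_f$ is the minimum of $H$ and an exponential variable of mean $M$. Otherwise a fair coin sets $w_f=k_f$ (open) or $w_f=0$ (closed).

Put $\kappa=2\,\mathbb E(b_f+w_f)$, $\lambda=\alpha^2me^{-\kappa}$ and $\rho=(n/\lambda)^{1/d}$. Note that $\rho\ge(n/d)^{1/d}>2$.

Let $P\subset[0,1]^d$ have $n$ points. Dispersion is continuous in the points, so we may assume that in each coordinate they are distinct modulo $1$. Take $y$ uniform in $[0,1]^d$, independent of the data, and set
$$X=\rho\,(P+\mathbb Z^d-y).$$
Then $\mathbb E|X\cap A|=\lambda|A|$ for every Borel set $A$. Distinct points of $X\cap W$ differ in every coordinate.

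We will use one first-moment estimate. Suppose that each $u_f$ depends only on the data of $f$, and that $0\le u_f\le b_f+w_f+c$. For distinct faces $f_1,\dots,f_j$ with $j\ge0$, conditionally on their levels,
$$\mathbb E\,|X\cap B(u)\cap S_{f_1}\cap\dots\cap S_{f_j}|\le\alpha^2me^{2c}\prod_{i=1}^j\frac{k_{f_i}}m.\tag{2}$$
Indeed, opposite slabs are disjoint. If no two of the faces are opposite, the region is a box with $j$ sides of length at most $k_{f_i}/m$. Its other non-spare sides are independent, with mean length at most $1+(\kappa+2c)/m$.

## 4. Few short cycles

Call $p\in X\cap B(b+k)$ *alive* if it lies in no closed slab. Given $\ell<R$, we use the following notation.

- A face is *low* if its level is at most $\ell$. This includes the mobile faces.
- $\mathcal A$ is the σ-field generated by $X$ and all data except the offsets of low faces.
- $Y$ is the set of points of $X\cap B(b+k)$ in no closed slab of level greater than $\ell$.
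- $\mu(p)=\mathbb P(p\text{ is alive}\mid\mathcal A)$ for $p\in Y$.

For a set $\mathcal D$ of low faces, let $\Gamma(\mathcal D)$ be the bipartite graph that joins $p\in Y$ to a low face $g\notin\mathcal D$ when $p\in S_g$. Two points $p,q\in Y\cap S_f$, possibly equal, are *linked at $f$* if their distance in $\Gamma(\mathcal D)-f$ is at most $r=4G$.

**Proposition 4.** The constants $R,K_1,\dots,K_R,K_*$ can be chosen so that the following holds for every $P$. There are a nonrandom $\ell<R$ and an $\mathcal A$-measurable set $\mathcal D$ of low faces with $\mathbb E\sum_{f\in\mathcal D}k_f\le\delta m$, such that every mobile $f\notin\mathcal D$ satisfies
$$\sum_{(p,q)\text{ linked at }f}\mu(p)\mu(q)\le\delta^2.\tag{3}$$

*Proof.* **Step 1: twins.** Take $R$ from Lemma 3 with parameters $He^{2H}$ and $\delta^2$. Choose a face $f$ uniformly at random. Let $F=X\cap B(b+k)\cap S_f$ if $f$ is mobile, and $F=\emptyset$ otherwise. By (2) with $c=H$, the lemma applies, whatever the values of $K_1,\dots,K_R,K_*$. It provides a level $\ell$.

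Let $\mathcal D_1$ consist of the mobile faces $f$ for which the pairs of $\ell$-twins in $Y\cap S_f$ have $\mu\times\mu$-mass greater than $\delta^2$. Its expected total width is at most $2mH\delta^2\le\delta m/3$.

We carry out Steps 2 and 3 for each $\ell=0,\dots,R-1$ in turn. They determine $K_{\ell+1}$ from $K_\ell$ and impose a lower bound on $K_*$. These choices do not depend on $P$.

**Step 2: bounding degrees.** Write $K=K_{\ell+1}$, and let $\deg p$ be the number of low slabs containing $p$. By (2) with $c=K_\ell$, there is $C$ depending only on $K_\ell$ such that
$$\mathbb E|Y|\le Cm,\qquad\mathbb E\sum_{p\in Y}(\deg p)^2\le Cm,\qquad\mathbb E\sum_{\substack{f\text{ of level }\ell+1\\ g\text{ low}}}|Y\cap S_f\cap S_g|\le CKm.\tag{4}$$
Call a low face *crowded* if its slab contains more than $\Delta$ points of $Y$, or contains a point of $Y$ of degree greater than $\Delta$. There are at most $\frac2\Delta\sum_{p\in Y}(\deg p)^2$ crowded faces. Choose an integer $\Delta\ge2$ so that the set $\mathcal D_2$ of crowded faces has expected total width at most $\delta m/3$.

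**Step 3: linked points are usually twins.** Call $(f,p,q)$ *bad* if $f$ is mobile and uncrowded, and $p,q$ are linked at $f$ in $\Gamma(\mathcal D_2)$ but are not $\ell$-twins. We bound the number of bad triples by changing the data of $f$.

Define $Y^f$ like $Y$, but with the constraint coming from $f$ replaced by $t_f<K_*+K_R$. Form a graph $\Gamma_f$ by joining a low face $g\ne f$ to $p\in Y^f\cap S_g$ when both of the following hold:

- $p$ is among the first $\Delta$ points of $Y^f\cap S_g$ in increasing order of $t_f$;
- $p$ lies in at most $\Delta$ low slabs other than $S_f$.

This graph has maximum degree at most $\Delta$ and does not depend on the data of $f$. It contains $\Gamma(\mathcal D_2)-f$, because $Y\cap S_g$ is an initial segment of $Y^f\cap S_g$ in that order.

Let $N\ge1$. Call $(f,p,q)$ *exposed* if $f$ has level $\ell+1$, $p,q\in Y$, and at least one of the following holds.

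1. $S_f$ is the only slab of level $\ell+1$ containing both $p$ and $q$. Moreover, $p$ and $q$ are joined in $\Gamma(\emptyset)$ by a path of length at most $r$ whose vertices all have degree at most $\Delta+N$.
2. Some low face $g$ has $|Y\cap S_f\cap S_g|>N$ and lies within distance $r$ of both $p$ and $q$ in $\Gamma_f$.

In case 1 the pair $(p,q)$ determines $f$. So by (4), the expected number of exposed triples is at most
$$Cm\bigl((\Delta+N)^{r+1}+\Delta^{2r+2}K/N\bigr).$$

Assume $K\ge2H$. Fix $X,f,p,q$ and the data of all faces other than $f$. Suppose that some choice of the data of $f$, with base $b\ge K$, makes the triple bad. Make $f$ instead an open face of level $\ell+1$, with any base in $[b+H-K,\,b]$.

The new slab contains the old one. The set $Y$ can only grow, and all its new points lie in the new $S_f$. Thus the old linking path survives. Its points have degree at most $\Delta$, and each of its faces $g$ has degree at most $\Delta+|Y\cap S_f\cap S_g|$. The path also lies in $\Gamma_f$. Therefore the triple is now exposed.

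These new data have probability $\frac{\alpha}{2R}\cdot\frac{K-H}{K_*}\ge\frac{\alpha K}{4RK_*}$. The data that make the triple bad have probability at most $H/K_*$, since they require $b_f\le t_f(p)<b_f+H$. Hence
$$\mathbb P(\text{bad and }b_f\ge K)\le\frac{4RH}{\alpha K}\,\mathbb P(\text{exposed}).$$
Each face lies in at most $\Delta^2$ bad triples, and $\mathbb P(b_f<K)\le K/K_*$. The expected number of bad triples is therefore at most
$$\frac{4RHCm}{\alpha}\left(\frac{(\Delta+N)^{r+1}}K+\frac{\Delta^{2r+2}}N\right)+\frac{2m\Delta^2K}{K_*}.$$
Choose $N$, then $K$, then $K_*$ so large that this is at most $\delta m/(3H)$. The set $\mathcal D_3$ of faces occurring in bad triples then has expected total width at most $\delta m/3$.

Finally, take $\ell$ from Step 1 and put $\mathcal D=\mathcal D_1\cup\mathcal D_2\cup\mathcal D_3$. At a mobile face outside $\mathcal D$, all linked pairs are twins. This gives (3). ∎

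## 5. Growing the box

Fix $\ell$ and $\mathcal D$ as in Proposition 4, and write $\Gamma=\Gamma(\mathcal D)$. Let $\mathbb P'$ and $\mathbb E'$ denote conditioning on $\mathcal A$.

Split the faces deterministically into groups $1,\dots,G$, each of size $2m/G$. Call $x\in\mathbb R^d$ *regular* if it lies in at most $J$ mobile slabs from each group. Let $V$ be the set of regular points of $Y$ that lie in no slab of $\mathcal D$.

For mobile $f$, write $s_f(p)=t_f(p)-b_f$. For $p\in V$ we have $s_f(p)<H$, and $p\in S_f$ exactly when $s_f(p)\ge0$. In that case $\mu(p)\le\delta$, by the diagonal term of (3).

### The procedure

We define a final offset $U_f\in[w_f,w_f+h]$ for each mobile face, one group at a time. Take independent uniform variables $\xi_{f,p}\in[0,1]$ for mobile $f$ and $p\in V\cap S_f$. The *seed* of a low face $f$ consists of $w_f$ and its variables $\xi_{f,p}$, if any. The seeds are independent under $\mathbb P'$.

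When treating group $j$, put for each mobile $g$
$$v_g=\begin{cases}U_g&\text{if $g$ is in an earlier group},\\ w_g+h&\text{if $g$ is in group }j,\\ w_g&\text{if $g$ is in a later group}.\end{cases}$$
Let $f$ be a mobile face of group $j$, and let $p\in V\cap S_f$. Let $T_{f,p}$ ("$p$ threatens $f$") be the event that $p$ is alive and $s_g(p)<v_g$ for all mobile $g\ne f$. Put
$$\nu_f(p)=\mu(p)\prod_{g\ne f\text{ mobile}}\mathbb P'\bigl(s_g(p)<v_g\bigr)\ \le\ \mu(p)\le\delta.$$

We decide which points of $V\cap S_f$ *signal* $f$, in increasing order of $s_f$. Let $A_{f,p}$ ("$f$ arrives at $p$") be the event that $w_f\le s_f(p)<w_f+h$ and no $q$ with $w_f\le s_f(q)<s_f(p)$ signals $f$. Write $\nu=\nu_f(p)$ and $\tau=\mathbb P'(T_{f,p}\mid A_{f,p},w_f)$. Here $\tau$ is a function of $w_f$, which we set to $0$ where it is undefined.

- If $\tau\le\nu$, then $p$ signals when $T_{f,p}$ holds or $\xi_{f,p}<(\nu-\tau)/(1-\tau)$.
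- If $\tau>\nu$, then $p$ signals when $T_{f,p}$ holds and $\xi_{f,p}<\nu/\tau$.

The face stops at the first signal:
$$U_f=\min\Bigl(\{w_f+h,\ H\}\cup\{s_f(p):\ p\text{ signals }f,\ s_f(p)\ge w_f\}\Bigr).\tag{5}$$
Call $(f,p)$ a *miss* if $A_{f,p}$ and $T_{f,p}$ hold but $p$ does not signal $f$. Since $\xi_{f,p}$ is independent of $(w_f,A_{f,p},T_{f,p})$, the rules give
$$\mathbb P'(p\text{ signals }f\mid A_{f,p},w_f)=\nu_f(p),\tag{6}$$
$$\mathbb P'((f,p)\text{ is a miss}\mid w_f)=\bigl(\mathbb P'(A_{f,p}\cap T_{f,p}\mid w_f)-\nu_f(p)\,\mathbb P'(A_{f,p}\mid w_f)\bigr)_+.\tag{7}$$

### There are few misses

**Lemma 5.** The expected number of misses is at most $8Mm\delta^2$.

*Proof.* Fix $p\in V$. In this proof, $f,g,g'$ denote mobile faces whose slabs contain $p$. Let $L_g(p)$ be the set of points of $V\cap S_g$ linked to $p$ at $g$. Define $\tilde U_g\ge U_g$ by (5), using the same signals but omitting the points of $L_g(p)$. If $\tilde U_g\ne U_g$, then $g$ stopped at a point of $L_g(p)$. By (6),
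$$\mathbb P'(\tilde U_g\ne U_g\mid w_g)\le\mu(L_g(p)).\tag{8}$$

Let $D_g$ consist of $g$ and all faces within distance $2G-1$ of $(V\cap S_g)\setminus L_g(p)$ in $\Gamma-g$. Whether $q$ signals $g$ is determined by the seeds of the faces adjacent to $q$, together with the final offsets of those mobile ones that lie in earlier groups than $g$. Unfolding this recursion passes only through faces of strictly decreasing groups. Hence $(w_g,\tilde U_g)$ is a function of the seeds in $D_g$.

No face of $D_g\setminus\{g\}$ is adjacent to $p$. Otherwise a point of $(V\cap S_g)\setminus L_g(p)$ would be within distance $2G$ of $p$ in $\Gamma-g$.

The sets $D_g$ are also pairwise disjoint. Suppose that $e\in D_g\cap D_{g'}$ with $g\neq g'$. By the previous paragraph, $e\ne g,g'$. So there are paths of length at most $2G-1$ to $e$ from some $q\in (V\cap S_g)\setminus L_g(p)$ in $\Gamma-g$, and from some $q'\in (V\cap S_{g'})\setminus L_{g'}(p)$ in $\Gamma-g'$. The second path avoids $g$, since its faces lie in $D_{g'}$. Then $q\cdots e\cdots q'\,g'\,p$ is a walk of length at most $4G$ in $\Gamma-g$. This contradicts $q\notin L_g(p)$.

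It follows that the pairs $(w_g,\tilde U_g)$ and the event that $p$ is alive are mutually independent under $\mathbb P'$.

Now $A_{f,p}=\{w_f\le s_f(p)<w_f+h,\ s_f(p)\le U_f\}$. Replacing every $U_g$ by $\tilde U_g$ therefore enlarges the event $A_{f,p}\cap T_{f,p}$ and makes its probability factorize. By (8), the factor belonging to $g$ exceeds the corresponding factor with $U_g$ by at most $\mu(L_g(p))$. All factors lie in $[0,1]$, so
$$\mathbb P'(A_{f,p}\cap T_{f,p}\mid w_f)\le\nu_f(p)\,\mathbb P'(A_{f,p}\mid w_f)+\mu(p)\sum_g\mu(L_g(p)).$$
Apply (7), and sum over the at most $GJ\le4M$ choices of $f$ and then over $p\in V$. By (3), the total is at most $4M\cdot2m\delta^2$. ∎

### The box grows by the Poisson amount

**Lemma 6.** $\displaystyle\frac1m\,\mathbb E\sum_{f\text{ mobile}}(U_f-w_f)\ge\log\frac2{\alpha^2}-O\Bigl(\alpha\log\frac1\alpha\Bigr)$.

*Proof.* Sums and products over faces run over mobile faces only. For $p\in V$ and $0\le j\le G$, put
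$$\omega_j(p)=\mu(p)\prod_{g\text{ in groups}\le j}\mathbb P'(s_g(p)<U_g)\prod_{g\text{ in groups}>j}\mathbb P'(s_g(p)<w_g),$$
and let $\Omega_j=\sum_{p\in V}\omega_j(p)$. Then $\Omega_0=\mathbb E'|V\cap B(b+w)|$, so $\mathbb E\Omega_0\le\alpha^2m$ by (2).

Change the factors of group $j$ one at a time. Since $w_g\le U_g\le w_g+h$, we obtain
$$\omega_j(p)-\omega_{j-1}(p)\le\sum_{f\text{ in group }j:\ p\in S_f}\nu_f(p)\,\mathbb P'(A_{f,p}).$$
By (6), each summand is the probability that $f$ stops at $p$. A face stops at most once, so $\Omega_j-\Omega_{j-1}\le2m/G$. Hence
$$\mathbb E\Omega_{j-1}\le ma_j,\qquad\text{where } a_j=\alpha^2+2(j-1)/G.\tag{9}$$

Fix $0\le x<h$. Let $\Sigma_f$ be the sum of $\nu_f(p)$ over the points $p\in V$ with $w_f\le s_f(p)\le w_f+x$. If $w_f\le H-h$, then (6) and $\nu_f(p)\le\alpha$ give
$$\mathbb P'(U_f>w_f+x\mid w_f)=\prod_{w_f\le s_f(p)\le w_f+x}(1-\nu_f(p))\ge e^{-\Sigma_f/(1-\alpha)}.\tag{10}$$
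For $0\le s<H$, a mobile offset $w$ satisfies $\mathbb P(w>s)=e^{-s/M}$. Consequently
$$\mathbb P(w+h>s)\le e^{h/M}\,\mathbb P(w>s),\qquad\mathbb P(s-x\le w\le s)\le\frac xMe^{h/M}\,\mathbb P(w>s).$$
A point of $V$ lies in at most $J$ mobile slabs of group $j$, and $Jh/M\le\alpha$. Therefore
$$\mathbb E'\sum_{f\text{ in group }j}\Sigma_f\le\frac{Jx}M\,e^{Jh/M}\,\Omega_{j-1}\le\frac{2x}G(1+\alpha)e^\alpha\,\Omega_{j-1}.$$
The expected number of mobile faces in a group is $(1-\alpha)2m/G$. By (9) and Jensen's inequality,
$$\mathbb E\sum_{f\text{ in group }j}e^{-\Sigma_f/(1-\alpha)}\ge(1-\alpha)\frac{2m}G\,e^{-\beta a_jx},\qquad\beta=\frac{(1+\alpha)e^\alpha}{(1-\alpha)^2}.$$
Combine this with (10), integrate over $x\in[0,h)$, and sum over $j$. A mobile offset exceeds $H-h$ with probability $\alpha/(2h)$, so
$$\frac1m\,\mathbb E\sum_f(U_f-w_f)\ge(1-\alpha)\frac2G\sum_{j=1}^G\frac{1-e^{-\beta a_jh}}{\beta a_j}-\alpha.$$
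The lemma follows, because $\beta=1+O(\alpha)$, $e^{-\beta a_jh}\le e^{-1/\alpha}\le\alpha$, and
$$\frac2G\sum_{j=1}^G\frac1{a_j}\ge\int_0^2\frac{dt}{\alpha^2+t}\ge\log\frac2{\alpha^2}.\qquad∎$$

## 6. Proof of Theorem 1

Set $u_f=b_f$ if $f\in\mathcal D$ or $f$ has a miss. For all other faces, set $u_f=b_f+U_f$ if $f$ is mobile, and $u_f=b_f+w_f$ if not. By Proposition 4 and Lemmas 5 and 6,
$$\frac1m\,\mathbb E\sum_fu_f\ge\kappa+\log\frac2{\alpha^2}-O\Bigl(\alpha\log\frac1\alpha\Bigr)-\delta-8MH\delta^2.$$
The $u_f$ are bounded independently of $d$, so $\log|B(u)|\ge\frac1m\sum_fu_f-\alpha$ for large $d$. As $\lambda=\alpha^2me^{-\kappa}$ and $m\ge(1-2\alpha)d$,
$$\mathbb E\log\bigl(\lambda|B(u)|\bigr)\ge\log(2d)-O\Bigl(\alpha\log\frac1\alpha\Bigr).\tag{11}$$

**Which points remain.** Let $B_0=B(b+w)$ and $B_1=B(b+w+h\mathbf 1)\supset B(u)$. Let $E$ be the union of $B_0$ and the set of irregular points of $B_1$. We claim that $X\cap B(u)\subset E$.

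Suppose that $p\in X\cap B(u)$ is regular and lies outside $B_0$. Then $p$ is alive, $p\in V$, and $s_g(p)<U_g$ for every mobile $g$. Some mobile $f$ has $w_f\le s_f(p)$; choose one in the last possible group. Then $A_{f,p}$ and $T_{f,p}$ hold, and $p$ does not signal $f$. So $(f,p)$ is a miss and $u_f=b_f$. This contradicts $p\in B(u)$.

**The region $E$ is small.** Consider the probability measure on pairs (data, $x$) with density proportional to $\mathbf 1_{x\in B_1}$. It is a product measure over the coordinates. Under it, the probability that a given face $f$ is mobile and $x\in S_f$ is at most $(M+h)/m$.

The number of mobile slabs of one group that contain $x$ is thus a sum of independent Bernoulli variables, one per coordinate. Its mean is at most $2(M+h)/G\le J-\alpha M/G$, and its variance is at most $4M/G$. By Chebyshev's inequality and a union bound over the groups, $x$ is irregular with probability at most $4G^2/(\alpha^2M)=e^{-2h}$. Applying (2) to $B_0$ and $B_1$ now gives
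$$\lambda\,\mathbb E|E|\le2\alpha^2m.$$

**Removing the remaining points.** For each $p\in X\cap E$, choose the spare coordinate $a$ in which $p_a$ is largest, and intersect the box with $\{x_a<p_a\}$. The resulting box $B^*$ misses $X$, and
$$|B^*|\ge|B(u)|\prod_{p\in X\cap E}\ \max_{a>m}p_a.$$
The region $E$ is independent of $X$ and has the form $E'\times(0,1)^{d-m}$. The mean of $-\log\max_ax_a$ on $(0,1)^{d-m}$ is $1/(d-m)$. So the expected loss in log-volume is at most $2\alpha^2m/(d-m)\le2\alpha$. Thus (11) holds for $B^*$ as well.

**Back to the cube.** The box $y+B^*/\rho$ misses $P+\mathbb Z^d$ and has volume $\lambda|B^*|/n$. Cut it along the integer coordinate hyperplanes, keep the largest piece, and move that piece into $[0,1]^d$ by an integer vector.

Since $B^*\subset W$, each side is cut at most once, and with probability at most $1.2/\rho$. For large $d$, the expected loss in log-volume is at most $(1.2\log2)\,d/\rho\le dn^{-1/d}$. Hence $P$ misses a box of volume at least
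$$\frac{2d}n\exp\Bigl(-O\bigl(\alpha\log\tfrac1\alpha\bigr)-dn^{-1/d}\Bigr).$$
Taking $\alpha$ small in terms of $\eta$ proves Theorem 1. ∎

## 7. Proof of Theorem 2

This section uses only Lemma 3, and its notation is independent of Sections 3–6. On the torus we may delete one short arc from each coordinate circle, at any position. After thinning, we delete arcs that contain unusually many points.

Fix $\Lambda\ge1$. It suffices to find an empty periodic box of volume at least $e^{-9}\Lambda d/(3n)$. Choose an integer $T$ with $\Lambda e^{-T/20}\le1/100$, and put
$$z=\Lambda T^2,\qquad\Psi=T^{ezT},\qquad\delta=1/(4000\Psi).$$
Take $R$ from Lemma 3 with parameters $\Lambda T$ and $\delta$. Constants $T=K_0\le K_1\le\dots\le K_R$ are chosen recursively below, and $d$ is large in terms of them. Let $m$ be the largest multiple of $T$ with $2m<d$. Put $J=m/T$ and $\kappa=\frac1{4R}\sum_{i=1}^RK_i$.

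Assume $n\ge\Lambda e^\kappa d$. By averaging, some open arc of length $\sigma=\Lambda me^\kappa/n<1$ in coordinate $d$ contains at most $\Lambda me^\kappa$ of the given points. Let $X$ be the set of these points.

**Thinning.** Each coordinate $a\le m$ is independently *mobile* with probability $1/2$. Otherwise it receives a uniform level $i\in\{1,\dots,R\}$, a uniformly placed arc of length $K_i/m$, and a fair coin. Its slab is the set of points of $X$ whose $a$-th coordinate lies in that arc. A point is alive with probability $(1-\kappa/m)^m$, so the expected number of alive points is at most $\Lambda m$.

Divide each of the first $m$ circles into $J$ equal half-open arcs. Each arc determines a subset of $X$, which we call a *cell*. Apply Lemma 3 to a uniformly random one of the $mJ$ cells to obtain $\ell$. Write $\mu=\mu_\ell$, and let $Y$ be the set of points in no closed slab of level greater than $\ell$.

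Call slabs of levels $1,\dots,\ell$ *low*, and let $\deg p$ count the low slabs containing $p$. We have $\mathbb P(p\in Y)\le e^{K_\ell-\kappa}$. Given $p\in Y$, the variable $\deg p$ is binomial with mean at most $K_\ell$. So $\mathbb E|Y|/m$ and $\mathbb E\sum_{p\in Y}(\deg p)^2/m$ are bounded in terms of $\Lambda$ and $K_\ell$.

Call a low slab *crowded* if it contains more than $\Delta$ points of $Y$, or a point of $Y$ of degree greater than $\Delta$. Choose $\Delta\ge2$, depending only on $\Lambda$, $T$ and $K_\ell$, so that:

- the arcs of crowded slabs have expected total length at most $1$;
- the expected fraction of cells containing more than $\Delta$ points of $Y$ is at most $1/T$.

Let $V$ be the set of points of $Y$ in no crowded slab. Two distinct points of $V$ are *neighbours* if they share a low slab. Each point has at most $\Delta^2$ neighbours.

**Good cells.** Let $I$ be the set of coordinates that are mobile, or open of level $\ell+1$. Put $\zeta=1/(20000\Lambda\Delta^3\Psi^2)$. Two points of $V$, possibly equal, are *friends* if they share a cell in at least $\zeta m$ coordinates of $I$.

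Condition on $I$ and on the data outside $I$. This determines $Y$, $V$ and friendship. Each coordinate of $I$ then independently has level $\ell+1$ with probability $1/(2R+1)$, and its arc is uniformly placed. So two friends fail to be $\ell$-twins with probability at most $\exp(-\zeta(K_{\ell+1}-T)/(2R+1))$. Choose $K_{\ell+1}$ so that this is at most $1/(T\Delta^2)$. This choice is made in advance for each $\ell=0,\dots,R-1$ in turn.

Call a cell $A$ *good* if
$$|A\cap Y|\le\Delta,\qquad\mu(A)\le z,\qquad\sum_{p,q\in A\text{ friends}}\mu(p)\mu(q)\le\delta,$$
and *bad* otherwise. The expected fractions of cells failing the first and second conditions are each at most $1/T$. The expected fraction satisfying the first but failing the third is at most $\delta+1/T$, by Lemma 3 and the previous paragraph. So the expected fraction of bad cells is at most $4/T$.

**Weights.** Let $\mathbb P'$ and $\mathbb E'$ refer to the low coins only. For a good cell $A$, let $N_A$ be the largest size of a set of alive points of $A\cap V$ containing no two neighbours. Such points depend on disjoint sets of coins, so
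$$\pi_j:=\mathbb P'(N_A\ge j)\le z^j/j!.$$
Let $j=j(A)\ge0$ be the least index with $\pi_{j+1}\le\pi_j/T$. Then $T^{-j}\le\pi_j\le z^j/j!$. This forces $j\le ezT$, and hence $1/\pi_j\le\Psi$. Define
$$\psi_A=\mathbf 1_{N_A>j}/\pi_j\quad\text{for good }A,\qquad\psi_A=1\quad\text{for bad }A.$$
Good cells have $\mathbb E'\psi_A\le1/T$. Therefore
$$\mathbb E\sum_A\psi_A\le5mJ/T=5J^2.\tag{12}$$

**Most alive points receive large weight.** Let $A(a,p)$ be the cell of $p$ in coordinate $a$. Call an alive $p\in V$ *poor* if $\sum_{a\in I}\psi_{A(a,p)}<m/5$. We claim that if $|I|\ge2m/5$, then the $\mathbb E'$-expected number of poor points is at most $m/100$.

Fix $p\in V$ and $a\in I$, and write $A=A(a,p)$. If $A$ is bad, put $\tilde\psi_a=1$. If $A$ is good, put $\tilde\psi_a=\mathbf 1_{\tilde N\ge j}/\pi_j$, where $j=j(A)$ and $\tilde N$ is defined like $N_A$ but omits all friends and neighbours of $p$. In particular it omits $p$ itself. The family $(\tilde\psi_a)$ is independent of whether $p$ is alive. If $p$ is alive, then $\psi_{A(a,p)}\ge\tilde\psi_a$.

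Let $\phi(p)$ be the $\mu$-mass of the friends of $p$ in $A(a,p)$, summed over those $a\in I$ for which this cell is good. Then $\sum_p\mu(p)\phi(p)\le\delta m^2$. So the points with $\Psi\phi(p)>m/20$ have total $\mu$-mass at most $m/200$.

Consider any other $p$. At most $\Delta^2\zeta m\le m/20$ of the cells $A(a,p)$, $a\in I$, contain a neighbour of $p$ that is not a friend. Hence
$$\mathbb E'\sum_{a\in I}\tilde\psi_a\ge|I|-\frac m{20}-\Psi\phi(p)\ge\frac{3m}{10}.$$
Each $\tilde\psi_a$ depends on at most $\Delta^2$ coins. Each coin affects at most $\Delta\zeta m$ of these variables, since it acts through at most $\Delta$ points, none a friend of $p$. So the variance of the sum is at most $\Delta^3\Psi^2\zeta m^2$. By Chebyshev's inequality, the sum is less than $m/5$ with probability at most $1/(200\Lambda)$.

Thus the $\mathbb E'$-expected number of poor points is at most $m/200+\mu(V)/(200\Lambda)$. We need the claim only on average over the remaining data. Since $\mathbb E\mu(V)\le\Lambda m$, it holds in the form
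$$\mathbb E\bigl[\#\{\text{poor points}\}\,\mathbf 1_{|I|\ge2m/5}\bigr]\le m/100.\tag{13}$$

**Selecting arcs.** Call $a\in I$ *overloaded* if its $J$ cells have total weight greater than $2J$. Under $\mathbb P'$, this total has mean at most $J$. Its variance is at most $J\Delta^3\Psi^2$, because each weight depends on at most $\Delta^2$ coins and each coin affects at most $\Delta$ of these cells. So the expected number of overloaded coordinates is at most $T\Delta^3\Psi^2$.

Let $\mathcal E$ be the event that $|I|\ge2m/5$ and at most $m/(10\Psi)$ coordinates are overloaded. It has probability $1-o(1)$ as $d\to\infty$.

In each non-overloaded $a\in I$, independently select at most one cell, choosing $A$ with probability $\psi_A/(2J)$. On $\mathcal E$, an alive point of $V$ that is not poor has weight at least $m/10$ in these coordinates. It therefore escapes all selected cells with probability at most $e^{-m/(20J)}=e^{-T/20}$.

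By (13), the expected number of alive points of $V$ that escape, counted on $\mathcal E$, is at most $m/50$. By (12), the selected arcs have expected total length at most $5/2$. Markov's inequality and the law of large numbers now show that, with probability at least $1-\frac1{50}-\frac12-o(1)>0$:

- at most $m$ alive points of $V$ escape;
- the selected and crowded arcs have total length at most $7$;
- the arcs of closed slabs have total length at most $\kappa+1$.

Delete all these arcs, with their endpoints. There is at most one in each coordinate, and their lengths tend to $0$ uniformly as $d\to\infty$. Exclude each escaping point by deleting a single value from one of the coordinates $m+1,\dots,2m$, using a different coordinate for each point. This costs no volume. What remains contains an empty periodic box of volume at least
$$\sigma e^{-\kappa-8-o(1)}\ge e^{-9}\,\frac{\Lambda m}n\ge e^{-9}\,\frac{\Lambda d}{3n}.\qquad∎$$
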